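# A short proof of the symmetry gap for c-projective structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kruglikov, Matveev and The proved that the largest symmetry dimension of a non-flat c-projective structure in complex dimension $n\ge2$ is $2n^2-2n+4$ for $n\neq3$, and $18$ for $n=3$. We give a self-contained elementary proof, with no restriction on the almost complex structure or on the torsion. One non-zero tensor component defines a skew form on $\mathfrak{gl}(n,\mathbb C)$ that vanishes on the isotropy algebra. The bound then follows from the eigenvalues of one triangular matrix.

## 1. Introduction

Let $(M,J)$ be a connected smooth almost complex manifold of real dimension $2n\ge4$. We regard $TM$ as a complex vector bundle, with $iX=JX$. Spans, traces and wedge products are taken over $\mathbb C$. A connection $\nabla$ is *complex* if $\nabla J=0$.

Let $\mathcal D$ be the vector bundle of real-bilinear maps $D:T_xM\times T_xM\to T_xM$ that are complex linear in the second argument and satisfy
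$$D(X,X)\in\mathbb CX\quad\text{for all }X.$$
Two complex connections have the same $J$-planar curves exactly when their difference is a section of $\mathcal D$. An equivalence class $[\nabla]$ for this relation is a *c-projective structure*.

The structure is *flat* if it is everywhere locally isomorphic to that of $\mathbb{CP}^n$, or equivalently to that of the trivial connection on $\mathbb C^n$. Its *symmetry algebra* $\mathfrak s$ is the real Lie algebra of vector fields whose local flows preserve $J$ and $[\nabla]$.

**Theorem** (Kruglikov–Matveev–The [KMT, Theorem 1]). *If $(M,J,[\nabla])$ is not flat, then*
$$\dim\mathfrak s\le\begin{cases}2n^2-2n+4,&n\ne3,\\ 18,&n=3.\end{cases}$$
*The bound is attained for every $n\ge2$.*

### Previous work

The real projective analogue for $n\geq 3$ is due to Egorov [E]. To our knowledge, the only published proof of the theorem above is that of [KMT]. Its upper bound has four stages.

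1. The structure is encoded as a Cartan geometry. For minimal connections this is the normal geometry of [CEMN]. General torsion requires a new normalization, built by decomposing the curvature module into irreducibles.
2. The harmonic curvature is computed by Kostant's theorem.
3. The general theorem of Kruglikov and The [KT1], extended to the new normalization, bounds $\dim\mathfrak s$ by the dimension of a Tanaka prolongation.
4. A closed-orbit argument reduces the problem to lowest weight vectors. Their annihilators are computed case by case and shown to have no prolongation.

Melnick–Neusser [MN] and Kruglikov–The [KT2] obtained strong results on symmetries with vanishing 1-jet, also by the methods of parabolic geometry.

### What is new

The proof below uses none of these four stages. Its new ingredient is Proposition 2, a single inequality that bounds $\dim\mathfrak s$ in terms of the way one invariant function scales under triangular changes of frame. It covers every torsion and curvature type and every $n\ge2$. We never have to find the most symmetric tensor or compute its annihilator. The only background needed is linear algebra, the basic theory of connections, uniqueness for linear ODEs, and the Frobenius theorem.

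Several ideas come from elsewhere. Testing a single curvature component in a suitable frame goes back to Egorov (see [Y]). The skew form in Proposition 2 is the Kirillov form of the orbit method [K]. Section 4 is a component version of the classical flatness criterion (see [T], [CEMN]), with the extra torsion obstruction found in [KMT, §4]. The examples are adapted from [KMT]. No result from these sources is assumed.

## 2. Preliminaries

Let $V=T_xM$. For a complex linear form $\Upsilon$ on $V$, put
$$\widehat\Upsilon(X,Y)=\Upsilon(X)Y+\Upsilon(Y)X .$$
For a real-bilinear $P:V\times V\to\mathbb C$ that is complex linear in its second argument, put
$$\delta P(X,Y)Z=\bigl(P(X,Y)-P(Y,X)\bigr)Z+P(X,Z)Y-P(Y,Z)X .$$
We use three elementary facts.

**(A)** *A complex quadratic map $Q:V\to V$ with $Q(X)\in\mathbb CX$ has the form $Q(X)=\ell(X)X$ for a unique complex linear form $\ell$.* Indeed, in coordinates $X^1Q^j=X^jQ^1$. So $X^1$ divides $Q^1$, and we take $\ell=Q^1/X^1$. In particular, the symmetric elements of $\mathcal D$ are exactly the $\widehat\Upsilon$.

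**(B)** *The map $\delta$ is injective.* If $\delta P=0$, the trace in $Z$ gives $(n+1)(P(X,Y)-P(Y,X))=0$. Then $P(X,Z)Y=P(Y,Z)X$, and taking $Y\notin\mathbb CX$ gives $P=0$.

**(C)** In a polynomial identity in complex variables and their conjugates, the conjugates may be treated as independent variables.

The next lemma is the standard finite-type property. Partial derivatives refer to any real chart.

**Lemma 1.** *Let $v\in\mathfrak s$ have vanishing 1-jet at $x$. Then $\partial^2v(x)=\widehat\Upsilon$ for some $\Upsilon$. If $\Upsilon=0$, then $v=0$ on $M$.*

*Proof.* The Lie derivative $\mathcal L_v\nabla$ is a section of $\mathcal D$. In a chart it equals $\partial^2v$ plus terms linear in $(v,\partial v)$. So the first claim follows from (A).

Let $\rho$ be a smooth bundle map with kernel $\mathcal D$. Differentiating $\rho(\mathcal L_v\nabla)=0$ expresses each $\rho(\partial_a\partial^2v)$ linearly in $(v,\partial v,\partial^2v)$. These equations determine $\partial^3v$. Indeed, suppose that $B$ is symmetric trilinear and $B(X,\cdot,\cdot)\in\mathcal D$ for all $X$. By (A),
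$$B(X,Y,Z)=P(X,Y)Z+P(X,Z)Y$$
for some $P$. Symmetry in $X,Y$ says that $\delta P=0$, so $B=0$ by (B).

Thus $\partial^3v$ is a linear function of the 2-jet of $v$, with smooth coefficients. Along any curve the 2-jet therefore solves a homogeneous linear ODE. Since $M$ is connected, the second claim follows. ∎

## 3. The counting argument

Let $\mathcal F$ be the bundle of complex frames $e=(e_1,\dots,e_n)$ of $TM$. We say that a smooth function $F:\mathcal F\to\mathbb C$ has *weight*
$$\chi(a_1,\dots,a_n)=\sum_j(p_ja_j+q_j\bar a_j),\qquad p_j,q_j\in\mathbb Z,$$
if
$$F(eg)=F(e)\prod_j g_{jj}^{\,p_j}\,\bar g_{jj}^{\,q_j}$$
for all upper triangular $g\in GL(n,\mathbb C)$. Put
$$w_j=p_j+q_j,\qquad d=\#\{(j,k):w_j=w_k\}.$$
So $d$ is the sum of the squared multiplicities of the values in the list $w=(w_1,\dots,w_n)$.

**Proposition 2.** *Let $F\not\equiv0$ have weight $\chi$ and be invariant under the local flows of $\mathfrak s$. Suppose that*

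*(i) $\chi(2,1,\dots,1)\ne0$;*

*(ii) for some $k$, the value $w_k$ occurs only once in $w$, and $|p_k|\ne|q_k|$.*

*Then*
$$\dim\mathfrak s\le n^2+2n-2+d .$$

*Proof.* Choose $x\in M$ and a frame $e$ at $x$ with $F(e)\ne0$. Define a real-linear map $f_e:\mathfrak{gl}(n,\mathbb C)\to\mathbb C$ by
$$f_e(A)=\frac1{F(e)}\,\frac{d}{dt}\Big|_{t=0}F(e\exp tA).$$
By the weight condition,
$$f_e(A)=\chi(A_{11},\dots,A_{nn})\quad\text{for upper triangular }A. \tag{1}$$

Extend $e$ to a local frame field $\epsilon$ with $F(\epsilon)\neq 0$. For $v\in\mathfrak s$, define a matrix function $A_v$ by $[\epsilon_j,v]=\sum_l(A_v)_{lj}\,\epsilon_l$. The flow $\varphi_t$ of $v$ carries $\epsilon(y)$ to $\epsilon(\varphi_ty)\bigl(I+tA_v(y)+O(t^2)\bigr)$. The invariance of $F$ therefore gives
$$v\bigl(F(\epsilon)\bigr)+F(\epsilon)\,f_\epsilon(A_v)=0. \tag{2}$$

*Step 1: a symmetry is determined by its 1-jet at $x$.* Suppose that $v\ne0$ has vanishing 1-jet at $x$. By Lemma 1, $\partial^2v(x)=\widehat\Upsilon$ with $\Upsilon\ne0$. After perturbing $e$, we may assume that $\Upsilon(e_1)\ne0$. Put $Z=e_1/\Upsilon(e_1)$.

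We have $A_v(x)=0$, and the derivative of $A_v$ along $Z$ is the matrix of
$$Y\mapsto\partial^2v(Z,Y)=Y+\Upsilon(Y)Z .$$
This matrix is upper triangular with diagonal $(2,1,\dots,1)$. Differentiating (2) along $Z$ and using (1) gives $\chi(2,1,\dots,1)=0$, contrary to (i).

It follows that
$$\dim\mathfrak s\le2n+\dim_{\mathbb R}\mathfrak h,\qquad \mathfrak h=\{A_v(x):v\in\mathfrak s,\ v(x)=0\}. \tag{3}$$
The elements of $\mathfrak h$ are the linear parts of the symmetries vanishing at $x$, so $\mathfrak h$ is a real Lie subalgebra of $\mathfrak{gl}(n,\mathbb C)$. By (2), $f_e$ vanishes on $\mathfrak h$.

*Step 2: the dimension of $\mathfrak h$.* The real pairing $\operatorname{Re}\operatorname{tr}(AB)$ is nondegenerate. So there is a matrix $\mu$ with
$$\operatorname{Re}f_e(A)=\operatorname{Re}\operatorname{tr}(\mu A)\quad\text{for all }A.$$
By (1), $\mu$ is upper triangular with diagonal $w$. Consider the real skew form
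$$\omega(A,B)=\operatorname{Re}f_e([A,B])=\operatorname{Re}\operatorname{tr}([\mu,A]B)$$
on $\mathfrak{gl}(n,\mathbb C)$. It vanishes on $\mathfrak h\times\mathfrak h$, because $[\mathfrak h,\mathfrak h]\subset\mathfrak h\subset\ker f_e$.

The kernel of $\omega$ is the centralizer of $\mu$. A matrix commuting with $\mu$ preserves its generalized eigenspaces, so this kernel has real dimension at most $2d$. Every $\omega$-isotropic subspace therefore has real dimension at most
$$\tfrac12(2n^2+2d)=n^2+d.$$

Let $\pi$ be the spectral projector of $\mu$ for the simple eigenvalue $w_k$. It is a polynomial in $\mu$. Hence $\mathbb C\pi\subset\ker\omega$, and $\pi$ is upper triangular, with diagonal entry $1$ in place $k$ and $0$ elsewhere. By (1) and (ii),
$$f_e(c\pi)=p_kc+q_k\bar c\ne0\quad\text{for }c\ne0,$$
so $\mathfrak h\cap\mathbb C\pi=0$. The subspace $\mathfrak h\oplus\mathbb C\pi$ is isotropic, which gives $\dim_{\mathbb R}\mathfrak h+2\le n^2+d$. Now apply (3). ∎

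## 4. Five functions that detect curvature

Let $T$ and $R$ be the torsion and curvature of $\nabla$. Write
$$T=T^{++}+T^{+-}+T^{-+}+T^{--},$$
where the signs record complex linearity ($+$) or antilinearity ($-$) in the two arguments. Then $T^{++}$ and $T^{--}$ are skew, and $T^{+-}(X,Y)=-T^{-+}(Y,X)$. We decompose $R(X,Y)Z$ in the same way with respect to $X,Y$. It is always complex linear in $Z$.

For a frame $e$, let $\theta^n$ be the last element of the dual complex basis. We now construct five functions on $\mathcal F$ that depend only on $J$ and $[\nabla]$. The construction has three stages, and each stage assumes that the functions of the earlier stages vanish identically on $M$.

### 4.1. Torsion

Define
$$F_1(e)=\theta^n\bigl(T^{-+}(e_1,e_1)\bigr),\qquad F_2(e)=\theta^n\bigl(T^{--}(e_1,e_2)\bigr).$$
Adding a section $D$ of $\mathcal D$ to $\nabla$ adds $D(X,Y)-D(Y,X)$ to $T(X,Y)$. This leaves $T^{--}$ unchanged, and it changes $T^{-+}(X,X)$ by
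$$D^{-+}(X,X)=\tfrac12\bigl(D(X,X)+D(iX,iX)\bigr)\in\mathbb CX.$$
So $F_1$ and $F_2$ do not depend on the representative $\nabla$.

**Lemma 3.** *If $F_1\equiv F_2\equiv0$, then $[\nabla]$ contains a torsion-free connection.*

*Proof.* The condition $F_2\equiv0$ is the polynomial identity
$$e_1\wedge\dots\wedge e_{n-1}\wedge T^{--}(e_1,e_2)=0.$$
By (C), the arguments of $T^{--}$ may be varied independently of the other factors. Hence $T^{--}=0$.

The condition $F_1\equiv0$ says that $T^{-+}(X,X)\in\mathbb CX$. So $D=\frac12T^{++}+T^{-+}$ is a section of $\mathcal D$. It satisfies $D(X,Y)-D(Y,X)=T(X,Y)$, so $\nabla-D$ is torsion-free. ∎

### 4.2. Curvature

Assume that $F_1\equiv F_2\equiv0$, and use only torsion-free representatives from now on. Define
$$F_3(e)=\theta^n\bigl(R^{-+}(e_1,e_1)e_1\bigr)$$
and, for $n\ge3$ only,
$$F_4(e)=\theta^n\bigl(R^{++}(e_2,e_1)e_1\bigr).$$
By (A), any other torsion-free representative is $\nabla'=\nabla+\widehat\Upsilon$. Substitution in the definition of curvature gives
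$$R'=R+\delta(\nabla\Upsilon-\Upsilon\otimes\Upsilon), \tag{4}$$
where $\nabla\Upsilon(X,Y)=(\nabla_X\Upsilon)(Y)$. Every type component of the added term, evaluated on $X,Y,Z$, lies in their span. So $F_3$ and $F_4$ do not depend on the representative.

**Lemma 4.** *Suppose that $F_3\equiv0$ and, if $n\geq 3$, that $F_4\equiv0$. Then $R=\delta P$ for a unique smooth tensor $P$.*

*Proof.* Split the first Bianchi identity into types. This shows that $R^{--}=0$, that $R^{-+}(X,Y)Z$ is symmetric in $Y,Z$, and that $R^{++}$ itself satisfies the Bianchi identity.

Since $F_3\equiv0$, we have $R^{-+}(X,X)X\wedge X=0$. By (C), $R^{-+}(X,Y)Y\wedge Y=0$. By (A),
$$R^{-+}(X,Y)Z=P_1(X,Y)Z+P_1(X,Z)Y$$
for some $P_1$. Hence $R^{-+}+R^{+-}=\delta P_1$.

Next, $R^{++}(X,Y)Y$ lies in the span of $X$ and $Y$. This is automatic for $n=2$, and follows from $F_4\equiv0$ for $n\ge3$. For $Y\ne0$, the map $R^{++}(\cdot,Y)Y$ kills $Y$ and thus induces an endomorphism of $V/\mathbb CY$ preserving every line. That endomorphism is a scalar, namely
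$$q(Y)=\tfrac1{n-1}\operatorname{tr}\bigl(R^{++}(\cdot,Y)Y\bigr),$$
which is quadratic in $Y$. Applying (A) in the variable $Y$ gives
$$R^{++}(X,Y)Y-q(Y)X=b(X,Y)Y$$
with $b$ complex bilinear. Setting $X=Y$ gives $q(Y)=-b(Y,Y)$.

Put $P_2(X,Y)=\frac13\bigl(2b(X,Y)+b(Y,X)\bigr)$. Then
$$\delta P_2(X,Y)Y=b(X,Y)Y-b(Y,Y)X=R^{++}(X,Y)Y,$$
so $R^{++}-\delta P_2$ is totally skew. It also satisfies the Bianchi identity, since every $\delta P$ does, and so it vanishes. Thus $R=\delta(P_1+P_2)$. Uniqueness and smoothness follow from (B). ∎

### 4.3. The Cotton tensor

Assume now that $R=\delta P$, and put
$$C(X,Y,Z)=d^\nabla P(X,Y,Z):=(\nabla_XP)(Y,Z)-(\nabla_YP)(X,Z).$$
For $n=2$ only, define
$$F_5(e)=C(e_2,e_1,e_1).$$

**Lemma 5.** *The tensor $C$ is complex trilinear and does not depend on the torsion-free representative. If $n\ge3$, or if $n=2$ and $F_5\equiv0$, then the structure is flat.*

*Proof.* The second Bianchi identity for $R=\delta P$ reads
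$$\sum_{\text{cyclic in }X,Y,Z}\bigl(C(X,Y,Z)U+C(X,Y,U)Z\bigr)=0 .$$
Its trace in $U$ is $(n+1)\sum_{\rm cyclic}C(X,Y,Z)=0$. Hence
$$C(X,Y,U)Z+C(Y,Z,U)X+C(Z,X,U)Y=0 .$$
If $n\ge3$, taking $Z$ outside the span of $X,Y$ gives $C=0$.

If $n=2$, take $X,Y$ independent and $Z=iX$. The coefficient of $X$ gives $C(iX,Y,U)=iC(X,Y,U)$, so $C$ is complex trilinear. If in addition $F_5\equiv0$, then $C$ is a complex 3-form on $\mathbb C^2$, and again $C=0$.

Write $\Upsilon\circ R$ for the tensor $\Upsilon(R(X,Y)Z)$, and similarly for $\delta P$. The Ricci identity, the Leibniz rule and the definition of $\delta$ give, respectively,
$$d^\nabla(\nabla\Upsilon)=-\Upsilon\circ R,\qquad d^\nabla(\Upsilon\otimes\Upsilon)=\Upsilon\circ\delta(\nabla\Upsilon),\qquad \Upsilon\circ\delta(\Upsilon\otimes\Upsilon)=0. \tag{5}$$
For $\nabla'=\nabla+\widehat\Upsilon$, formula (4) gives $P'=P+\nabla\Upsilon-\Upsilon\otimes\Upsilon$. By (5), $d^\nabla P'=C-\Upsilon\circ\delta P'$. Expanding $\nabla'$, we obtain
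$$C'=d^{\nabla'}P'=d^\nabla P'+\Upsilon\circ\delta P'=C .$$

Finally, suppose that $C=0$, and consider the first-order system
$$\nabla\Upsilon=\Upsilon\otimes\Upsilon-P$$
for a complex linear form $\Upsilon$. Its Frobenius integrability condition is obtained by applying $d^\nabla$ and substituting the system into the result. By (5), this condition is $-\Upsilon\circ R=-\Upsilon\circ\delta P-C$, which holds identically. So a solution exists near every point.

For such a solution, $\nabla'$ has zero torsion and, by (4), zero curvature. Since $\nabla'J=0$, the tensor $J$ is constant in affine coordinates for $\nabla'$. The structure is therefore flat. ∎

## 5. Proof of the theorem

### The upper bound

Suppose that the structure is not flat. By Lemmas 3–5, one of $F_1,\dots,F_5$ is defined and is not identically zero. It is constructed locally from $J$ and $[\nabla]$, so it is invariant under the local flows of $\mathfrak s$.

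An upper triangular change of frame acts by
$$e_1\mapsto g_{11}e_1,\qquad e_2\mapsto g_{22}e_2+g_{12}e_1,\qquad\theta^n\mapsto g_{nn}^{-1}\theta^n .$$
The term $g_{12}e_1$ drops out of $F_2$, $F_4$ and $F_5$ by skew-symmetry. So each function has a weight, which can be read off from its definition.

| Function | $\chi$ | $w$ | $d$ | $n^2+2n-2+d$ |
|---|---|---|---|---|
| $F_1$ | $a_1+\bar a_1-a_n$ | $(2,0,\dots,0,-1)$ | $(n-2)^2+2$ | $2n^2-2n+4$ |
| $F_2$, $n\ge3$ | $\bar a_1+\bar a_2-a_n$ | $(1,1,0,\dots,0,-1)$ | $(n-3)^2+5$ | $2n^2-4n+12$ |
| $F_2$, $n=2$ | $\bar a_1+\bar a_2-a_2$ | $(1,0)$ | $2$ | $8$ |
| $F_3$ | $2a_1+\bar a_1-a_n$ | $(3,0,\dots,0,-1)$ | $(n-2)^2+2$ | $2n^2-2n+4$ |
| $F_4$, $n\ge3$ | $2a_1+a_2-a_n$ | $(2,1,0,\dots,0,-1)$ | $(n-3)^2+3$ | $2n^2-4n+10$ |
| $F_5$, $n=2$ | $2a_1+a_2$ | $(2,1)$ | $2$ | $8$ |

The values of $\chi(2,1,\dots,1)$ in the six rows are $3,2,2,5,4,5$, so hypothesis (i) of Proposition 2 holds. Hypothesis (ii) holds with $k=1$ in the third row and with $k=n$ in the others. Thus $\dim\mathfrak s$ is at most the corresponding entry of the last column.

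Every entry is at most $2n^2-2n+4$, except that the second row gives $18$ when $n=3$. This proves the upper bound.

### Sharpness

Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $\mathbb C^n$.

**The value $2n^2-2n+4$.** On $\mathbb C^n$, take the torsion-free complex connection
$$\nabla_XY=X(Y)+\overline{z^1}\,X^1Y^1\,\mathbf e_n .$$
Its curvature is
$$R(X,Y)Z=\bigl(\overline{X^1}Y^1-\overline{Y^1}X^1\bigr)Z^1\mathbf e_n.$$
So $F_3=1$ in the standard frame, and the structure is not flat.

The geodesic equation is $\ddot z=-\overline{z^1}(\dot z^1)^2\mathbf e_n$. It is preserved, and hence so is $\nabla$, by two families of biholomorphisms:

- the maps $z\mapsto z+b-\frac12\overline{b^1}(z^1)^2\mathbf e_n$, with $b\in\mathbb C^n$;
- the maps $g\in GL(n,\mathbb C)$ such that $(gz)^1=\lambda z^1$ and $g\mathbf e_n=\lambda^2\bar\lambda\,\mathbf e_n$ for some $\lambda\in\mathbb C^*$.

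Differentiating the first family at $b=0$ gives $2n$ symmetries with independent values at the origin. The second family is a group fixing the origin. It is parametrized by $\lambda$ and the $(n-1)^2$ complex entries of $g$ outside the first row and last column. Therefore
$$\dim\mathfrak s\ge2n+2+2(n-1)^2=2n^2-2n+4 .$$

**The value $18$ for $n=3$.** Make $\mathbb C^3$ into a real two-step nilpotent Lie algebra by
$$[X,Y]=\overline{(X^1Y^2-X^2Y^1)}\;\mathbf e_3 ,$$
and let $M$ be its simply connected Lie group. Let $J$ be the left-invariant extension of multiplication by $i$. Let $\nabla$ be the connection for which left-invariant vector fields are parallel. Then $\nabla J=0$, and $T(X,Y)=-[X,Y]$ on left-invariant fields. So $F_2=-1$ in the standard frame, and the structure is not flat.

Both $J$ and $\nabla$ are preserved by left translations. They are also preserved by the automorphisms of $M$ with differential
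$$\begin{pmatrix}B&0\\ u&\overline{\det B}\end{pmatrix},\qquad B\in GL(2,\mathbb C),\quad u\in(\mathbb C^2)^* .$$
Hence $\dim\mathfrak s\ge6+8+4=18$. This completes the proof. ∎

**Remark.** Both examples are minimal, meaning that $T=T^{--}$. So the bound is also sharp among minimal connections. The bound $2n^2-2n+4$ in the case $F_1\not\equiv0$ is attained as well, by $\nabla_XY=X(Y)+\overline{X^1}Y^1\mathbf e_n$ on $\mathbb C^n$. This connection is preserved by all translations and by the linear maps of the first example, with $\lambda\bar\lambda$ in place of $\lambda^2\bar\lambda$.
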